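\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\ZC}{\mathcal{Z}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\title{Quasi-isometric rigidity of masures}
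\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Masures play the role of Bruhat-Tits buildings for Kac-Moody groups over nonarchimedean local fields. H\'ebert equipped them with distances, called of positive type, which are canonical up to bi-Lipschitz equivalence. For indecomposable Kac-Moody matrices of indefinite type and of size at least three, we prove that every quasi-isometry between such masures is at bounded distance from a unique isomorphism. We deduce that every bi-Lipschitz bijection is an isomorphism, and that the quasi-isometry class of the masure of a split Kac-Moody group determines both the matrix and the local field.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a split Kac-Moody group over a nonarchimedean local field. Gaussent and Rousseau attached to $G$ a masure $\I$, see \cite{GR}, \cite{R11}, \cite{R16} and the recent account \cite{H26}. When $G$ is reductive, $\I$ is its Bruhat-Tits building, and it carries a $G$-invariant distance. This distance is very rigid. Kleiner and Leeb proved that a quasi-isometry between irreducible Bruhat-Tits buildings of dimension at least two is at bounded distance from a homothety \cite{KL}. Kramer and Weiss extended this to Euclidean buildings which need not come from a group \cite{KW}.

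When $G$ is not reductive, H\'ebert showed in \cite{H} that no distance on $\I$ is given by a norm on every apartment. He constructed instead a distance $d_\s$ for each positive sector-germ $\s$. He proved that these \textit{distances of positive type} are pairwise equivalent and that $G$ acts by bi-Lipschitz maps. A masure thus has a well defined bi-Lipschitz class, and one may ask how much of $\I$ and of $G$ this class remembers.

In this paper, we show that even the quasi-isometry class determines the masure. We consider masures whose Kac-Moody matrix is indecomposable, of indefinite type and of size at least three, for example $E_{10}$. The matrix need not be symmetrizable or $2$-spherical. As for buildings, we remove the Euclidean factor on which all the roots vanish, and isomorphisms are understood with respect to complete apartment systems (Definition~\ref{defIso}). We also assume that the trees at infinity have no missing ends, which is the case over a local field. For two such masures, equipped with distances of positive type, we prove the following (Theorem~\ref{thmMain}, Corollary~\ref{corBilip} and Theorem~\ref{thmLocal}):
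\begin{itemize}
\item every quasi-isometry between them is at bounded distance from a unique isomorphism,
\item every bi-Lipschitz bijection between them is itself an isomorphism,
\item if they come from split Kac-Moody groups over local fields, they are quasi-isometric if and only if the matrices agree up to reindexing and the fields are isomorphic.
\end{itemize}
The first statement is the analogue for masures of the theorem of Kleiner and Leeb. The second is a converse to H\'ebert's theorem on the action of $G$. It is false for Bruhat-Tits buildings over local fields, where one can move points inside an alcove. Replacing the simple roots and coroots by their opposites gives the same results for distances of negative type. To our knowledge, no result of this kind was known for a masure which is not a building. We do not treat matrices of affine type or of size two.

\medskip

The proofs for buildings do not carry over. The distances $d_\s$ are not CAT(0), and two points need not lie in a common apartment. Moreover the sectors based at a point fill only a part of an apartment, so the behaviour of a map on sectors does not directly control it.

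Let us describe our method. A quasi-isometry $f$ acts on top-dimensional cycles, and this shows that it sends an apartment close to a finite union of apartments. In an asymptotic cone, we compose $f$ with a retraction and differentiate. The derivative preserves the infinite arrangement of vectorial walls. The main point is that, under our assumptions, a nontrivial symmetry of this arrangement which fixes a hyperplane pointwise is a reflection. This forces the map to be obtained by folding along walls, and a linear form which exists only in indefinite type then rules out the folds. Hence $f$ is affine on apartments, up to a bounded error. Finally we remove this error by transporting walls around triples of apartments.

Several ideas come from earlier work. Asymptotic cones are used as in \cite{KL}. Supports of top-dimensional cycles appear in \cite{KL}, \cite{BKS} and \cite{Hu}. The use of derivatives which preserve a pattern of walls follows Fisher and Whyte \cite{FW}, where the pattern is finite. Limit roots were introduced in \cite{HLR}. Our last step is inspired by the use of trees and projectivities in \cite{T} and \cite{KW}, and by H\'ebert's way of recognizing the points of an apartment with two opposite retractions \cite{H17}.

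\medskip

The sections are arranged in the order of the proof.

In Section~\ref{secMasures}, we recall what we need about masures and define complete apartments.

In Section~\ref{secLinear}, we study linear maps which preserve the vectorial walls.

In Section~\ref{secCycles}, we describe the action of a quasi-isometry on cycles.

In Section~\ref{secCone}, we show that a quasi-isometry is coarsely affine on apartments.

In Section~\ref{secRigidity}, we construct the isomorphism and prove its uniqueness.

In Section~\ref{secLocal}, we treat Kac-Moody groups over local fields.

\section{Masures}\label{secMasures}

We first fix the notation and list the known results that we use. We then enlarge the system of apartments.

\subsection{Standard apartment}

Let $(c_{i,j})_{1\leq i,j\leq n}$ be an indecomposable Kac-Moody matrix of indefinite type, with $n\geq 3$. Let $\A=\R^n$, with its canonical basis $(e_i)$ and the supremum norm $|\cdot|$. The simple roots $\alpha_i$ are the coordinates, and the simple coroots are defined by $\alpha_j(\alpha_i^\vee)=c_{i,j}$. We denote by $W$ the vectorial Weyl group and by $\Phi=\Phi^+\sqcup-\Phi^+$ the set of real roots, simply called roots. The reflection associated with $\alpha\in\Phi$ is $r_\alpha$, and $r_i=r_{\alpha_i}$. For $\alpha,\beta\in\Phi$, one has $\alpha(\beta^\vee)=0$ if and only if $\beta(\alpha^\vee)=0$. If $r_\alpha r_\beta$ has finite order, then $|\alpha(\beta^\vee)|\leq 3$.

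Set $C=(\R_+)^n$ and $e=e_1+\dots+e_n$. The positive chambers are the $wC$ and the negative chambers are the $-wC$, for $w\in W$. The Tits cone $\T$ is the union of the positive chambers. The vectorial walls are the $\ker\alpha$, for $\alpha\in\Phi$. Only finitely many of them separate two given positive chambers. The half-apartments are the sets $\{\alpha\geq m\}$, with $\alpha\in\Phi$ and $m\in\Z$.

By \cite[Theorem 4.3]{Kac}, no nonzero element of $\sum\R_+\alpha_i$ vanishes on all the $\alpha_i^\vee$, and there exists $\xi\in\A^*$ such that $\xi(\alpha_i^\vee)<0$ for all $i$. We fix such a $\xi$. If $r_iw$ is longer than $w$, then $\alpha_i(we)>0$ and thus $\xi(r_iwe)>\xi(we)$. Therefore
\begin{equation}\label{eqXi}
\xi(we)>\xi(e)\quad\text{for all } w\in W\setminus\{1\}.
\end{equation}

\subsection{Apartments and trees at infinity}\label{subFacts}

Our masures are those of \cite[Section 2]{H}: they are semi-discrete, thick, of finite thickness, and admit a strongly transitive group. In that setting, the intersection of the kernels of the roots may be nonzero. It then acts by translations and splits off as a Euclidean factor, up to equivalence of distances. We always divide by this action, so that the standard apartment is the space $\A$ above. The results recalled below pass to the quotient, since apartments, half-apartments and sectors are stable under these translations.

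Isomorphisms of apartments are vectorially Weyl, as in \cite{H}. Thus two isomorphisms from $\A$ to an apartment differ by an element of $W\ltimes\Z^n$. Two apartments are \textit{adjacent} if their intersection is a half-apartment. A \textit{tripod} is a triple of apartments $D_0\cup D_1$, $D_0\cup D_2$, $D_1\cup D_2$, where the $D_j$ are half-apartments which pairwise meet in their common wall. A masure $\I$ has the following properties.

\begin{itemize}
\item[(M1)] A point and a sector-germ, or two sector-germs, lie in a common apartment. For two opposite sector-germs, this apartment is unique \cite[Lemma 7]{H}. If two apartments share a sector-germ, their intersection is a finite intersection of half-apartments, and it is fixed pointwise by an isomorphism between them \cite[Theorem 4.22]{H20}.
\item[(M2)] Every wall of an apartment $A$ is the wall of a tripod containing $A$, and any two adjacent apartments belong to a tripod. Composing the three isomorphisms of (M1) around a tripod gives the reflection in its wall. See \cite[Lemmas 6 and 11]{H} and \cite[Proposition 2.9]{R11}.
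\item[(M3)] Let $\p$ be the direction of a sector-panel of an apartment $A$, and let $\q$ be a sector-germ which dominates $\p$ and is not in $A$. Then $A$ belongs to a tripod whose wall contains the direction $\p$ and whose two other apartments contain $\q$ \cite[Lemma 8]{H}.
\item[(M4)] Let $\s$ be a sector-germ. A segment of an apartment $A$ is a finite union of subsegments, each of which is fixed by an isomorphism from $A$ to an apartment containing $\s$ \cite[Corollary 10]{H}.
\item[(M5)] The germs of the sector-panels of a given direction $\p$ form a tree $T_\p$. Let $\pi_\p(x)$ be the germ of the one based at $x\in\I$. On an apartment containing $\p$, the map $\pi_\p$ is the quotient by the hyperplane spanned by $\p$, and its image is a line. The ends of these lines correspond bijectively to the sector-germs dominating $\p$ \cite[Section 4]{R11}.
\end{itemize}

We say that $\I$ is \textit{complete at infinity} if, for every $\p$, every end of $T_\p$ corresponds to a sector-germ. For a split Kac-Moody group over a local field $\FC$, the tree $T_\p$ is the Bruhat-Tits tree of $\mathrm{SL}_2(\FC)$ and these sector-germs form $\mathbb{P}^1(\FC)$, so the condition holds. \textbf{From now on, all masures are complete at infinity, and their matrices are as in the previous subsection.}

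\begin{lemma}\label{lemChain}
Let $B$ be an apartment, $Z$ be a point or a sector-germ of $B$, and $\q$ be a sector-germ. There is a chain of consecutively adjacent apartments, all containing $Z$, from $B$ to an apartment containing $\q$. Any two apartments which contain a sector-germ $Z$ are joined by such a chain.
\end{lemma}

\begin{proof}
Follow a gallery from a sector-germ of $B$ to $\q$. When the next germ is not in the current apartment, apply (M3). One of the two new apartments contains $Z$, and we move to it. For the last assertion, take for $\q$ the germ opposite to $Z$ in the second apartment and use (M1).
\end{proof}

\subsection{Distances of positive type}

Let $\s$ be a positive sector-germ. Let $\rho:\I\to\A$ be a retraction centered at $\s$, followed by an isomorphism onto $\A$ which sends $\s$ to the germ of $C$. It is unique up to a translation in $\Z^n$. For $x\in\I$ and $u\in C$, one defines $x+u$ by translating in any apartment containing $x$ and $\s$. One has $(x+u)+v=x+(u+v)$ and $\rho(x+u)=\rho(x)+u$. H\'ebert's distance is
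\[d(x,y)=d_\s(x,y)=\min\{|u|+|v| : u,v\in C,\ x+u=y+v\}.\]
The map $\rho$ is $1$-Lipschitz and $(x,u)\mapsto x+u$ is continuous \cite[Lemmas 26--28]{H}. Changing $\s$ or the norm gives an equivalent distance \cite[Theorem 36]{H}. The definition shows that
\begin{equation}\label{eqPush}
d(x,y)\leq R\quad\Longrightarrow\quad y+Re\in x+C.
\end{equation}
Two positive sectors at finite Hausdorff distance have the same germ, as one sees in an apartment containing both germs.

\subsection{Sections and complete apartments}

A \textit{section} (or an \textit{$\s$-section}) is a map $\sigma:\A\to\I$ such that $\rho\sigma=\Id$ and $\sigma(a+u)=\sigma(a)+u$ for all $a\in\A$ and $u\in C$. It satisfies $|a-b|\leq d(\sigma(a),\sigma(b))\leq 2|a-b|$, and its image is closed. We call $\sigma$ \textit{true} if its image is an apartment. On $-ke+C$, a section $\sigma$ agrees with any true section passing through $\sigma(-ke)$.

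For two sections $\sigma,\tau$, set
\[K(\sigma,\tau)=\{a\in\A : \sigma(a)=\tau(a)\}.\]
By (M2), if $\sigma$ is true, then every half-apartment $\{\alpha\geq m\}$ with $\alpha\in\Phi^+$ equals $K(\sigma,\tau)$ for some true $\tau$. We write $K^\infty=\{v : K+v\subset K\}$ for the recession cone of a closed convex set $K$.

\begin{lemma}\label{lemK}
Let $\sigma,\tau$ be sections and $K=K(\sigma,\tau)$.
\begin{enumerate}
\item The set $K$ is a nonempty intersection of half-apartments $\{\alpha\geq m\}$ with $\alpha\in\Phi^+$.
\item For $a,b\in\A$, one has $\dist(a,K)\leq d(\sigma(a),\tau(b))$ and $d(\sigma(a),\tau(a))\leq 2\dist(a,K)$.
\item The interior of a chamber is either contained in $K^\infty$ or disjoint from it. If $\sigma\neq\tau$, the interior of $-C$ is disjoint from $K^\infty$, and the images of $\sigma$ and $\tau$ are at infinite Hausdorff distance.
\end{enumerate}
\end{lemma}

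\begin{proof}
One has $K+C\subset K$. If $\sigma(a)+u=\tau(b)+v$, then $a+u=b+v\in K$. If $\dist(a,K)<r$, then $a+re\in K$. This proves (2) and shows that $K$ is nonempty.

By (M1), on each $-ke+C$ the set $K$ agrees with a finite intersection of half-apartments which are stable under adding $C$. Thus $K$ is closed and convex. Let $a\notin K$ and let $b=a+te$ be the first point of $K$ on the ray $a+\R_+e$. Near $b$, the set $K$ is contained in a half-apartment $\{\alpha\geq\alpha(b)\}$ with $\alpha\in\Phi^+$. By convexity, all of $K$ is. This half-apartment misses $a$, which proves (1). The cone $K^\infty$ is then the intersection of the corresponding sets $\{\alpha\geq0\}$, and (3) follows.
\end{proof}

A \textit{chart} is a map which is a section for some choice of $\s$ and $\rho$. Then $\s$ is the germ of $\sigma(C)$, and we call it the germ of $\sigma$. The true charts are the isomorphisms from $\A$ onto apartments. The image of a chart is called a \textit{complete apartment}.

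\begin{lemma}\label{lemCharts}
\begin{enumerate}
\item If $\sigma$ is a chart and $w\in W\ltimes\Z^n$, then $\sigma w$ is a chart.
\item Let $\sigma,\tau$ be $\s$-sections such that $K(\sigma,\tau)=\{\alpha_i\geq m\}$, and let $\p$ be the panel of type $i$ of $\s$. The germs of $\sigma$, $\sigma r_i$ and $\tau r_i$ are three distinct ends of $T_\p$. If $y\in T_\p$ is the center of these three ends, then $\sigma(\{\alpha_i=m\})=\sigma(\A)\cap\pi_\p^{-1}(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Translations only change $\rho$, so it suffices to treat $w=r_i$. Let $\s$ be the germ of $\sigma$ and $\p$ be its panel of type $i$. By (M5), $\pi_\p\sigma(a)$ depends only on $\alpha_i(a)$ and describes a line $\ell$ of $T_\p$. One end of $\ell$ is $\s$. By completeness at infinity, the other end is a sector-germ $\q$.

Let $x=\sigma(-ke)$ and let $B$ be an apartment containing $x$ and $\s$. If $\q$ is not in $B$, then (M3) gives an apartment $B_1$ adjacent to $B$ and containing $\s$ and $\q$. Its projection is $\ell$. As $\pi_\p(x)\in\ell$, the sector-panel of direction $\p$ based at $x$ meets the half-apartment $B\cap B_1$. It is parallel to the wall of this half-apartment, so $x\in B_1$. In both cases some apartment contains $x$, $\s$ and $\q$. Its section $\sigma_k$ agrees with $\sigma$ on $-ke+C$, and $\sigma_kr_i$ is a true chart with germ $\q$. Letting $k$ tend to infinity, we see that $\sigma r_i$ is a $\q$-section.

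(2) One has $\pi_\p\sigma(a)=\pi_\p\tau(b)$ if and only if $\alpha_i(a)=\alpha_i(b)\geq m$. Hence the lines $\pi_\p\sigma(\A)$ and $\pi_\p\tau(\A)$ separate exactly at the image of $\{\alpha_i=m\}$.
\end{proof}

Objects attached to a second masure $\I'$ are denoted with a prime.

\begin{definition}\label{defIso}
A bijection $\phi:\I\to\I'$ is an isomorphism if there is a permutation of coordinates $\gamma:\A\to\A'$ which identifies the two Kac-Moody matrices, and such that $\sigma\mapsto\phi\sigma\gamma^{-1}$ is a bijection from the charts of $\I$ to those of $\I'$. It is strict if moreover the true charts correspond to the true charts.
\end{definition}

An isomorphism sends each positive sector-germ $\s$ to a positive sector-germ $\s'$, and it satisfies $\phi(x+u)=\phi(x)+\gamma u$ for these germs. It is therefore an isometry from $(\I,d_\s)$ to $(\I',d_{\s'})$.

\section{Linear maps preserving the walls}\label{secLinear}

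The goal of this section is Proposition~\ref{propReflection}. It fails in affine type, where $W$ contains transvections.

Let $\HC$ be the set of vectorial walls and $\overline\HC$ be its closure in the compact space of hyperplanes of $\A$. A \textit{limit root} is a limit $\eta=\lim\beta_k/\beta_k(e)$, where the $\beta_k$ are distinct positive roots. It lies in $\sum\R_+\alpha_i$ and $\eta(e)=1$. For $w\in W$, almost all the $w\beta_k$ are positive, so $w\eta$ is a positive multiple of a limit root. In particular $\eta\geq0$ on $\overline\T$, and $\eta$ is not proportional to a root. Consequently $\HC$ is the set of isolated points of $\overline\HC$, and the other points are the kernels of the limit roots.

The next lemma is a form of strong irreducibility; compare \cite{BH}.

\begin{lemma}\label{lemGeneric}
\begin{enumerate}
\item A $W$-stable subspace of $\A^*$ which contains a limit root equals $\A^*$. In particular, the limit roots span $\A^*$.
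\item The set $\Phi$ is not contained in a finite union of proper subspaces of $\A^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $N$ be $W$-stable. For each $i$, either $\alpha_i\in N$ or $N$ vanishes on $\alpha_i^\vee$. The matrix being indecomposable, either $N=\A^*$ or $N$ vanishes on all the $\alpha_i^\vee$. In indefinite type, a limit root does not vanish on all the $\alpha_i^\vee$.

(2) Suppose the contrary. The smallest finite union of subspaces containing $\Phi$ is $W$-stable, so a normal subgroup $W_0$ of finite index stabilizes each of its components. For $\beta\in\Phi$, let $V(\beta)$ be the span of $W_0\beta$. These subspaces are proper and finite in number, and $V(w\beta)=wV(\beta)$.

Suppose that $r_\alpha r_\beta$ has infinite order, and let $t\in W_0$ be a nontrivial power of it. Then $t$ does not commute with $r_\beta$, so $\beta$ and $t\beta$ span the plane $\R\alpha+\R\beta$. Hence $\alpha\in V(\beta)$, and by symmetry $V(\alpha)=V(\beta)$.

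Choose $V$ such that $\Psi=\{\beta : V(\beta)=V\}$ is infinite. Let $N\subset V$ be the span of the limit roots obtained from sequences in $\Psi$. If $\alpha\in\Psi$, then $r_\alpha$ stabilizes $V$, hence $\Psi$ and $N$. If $\alpha\notin\Psi$, then $|\beta(\alpha^\vee)|\leq3$ for all $\beta\in\Psi$, so $N$ vanishes on $\alpha^\vee$. Thus $N$ is $W$-stable, which contradicts (1).
\end{proof}

\begin{prop}\label{propReflection}
Let $g\in\mathrm{GL}(\A)\setminus\{\Id\}$ permute $\HC$ and fix a hyperplane $H$ pointwise. Then $\det g=-1$. If moreover $H\in\overline\HC$, then $g=r_\alpha$ for some $\alpha\in\Phi$.
\end{prop}

\begin{proof}
Write $H=\ker\eta$ and $g(a)=a+\eta(a)v$, with $v\neq0$. We first show that $\eta$ cannot be a limit root.

Suppose that $\eta=\lim\beta_k/\beta_k(e)$. Each $\ker\beta_k$ contains a unit vector of $\T$, so there is a nonzero $x\in\overline\T$ with $\eta(x)=0$. Let $\alpha$ be a root such that $\alpha(v)\neq0$. The form $\alpha\circ g=\alpha+\alpha(v)\eta$ is proportional to a root $\beta$, and the plane $\Pi_\alpha=\R\alpha+\R\eta$ is spanned by $\alpha$ and $\beta$. As $n\geq3$, Lemma~\ref{lemGeneric} shows that at least two of these planes are distinct. Their intersection $\R\eta$ is therefore a rational line.

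Assume in addition that $\alpha(x)\neq0$. The element $t=r_\alpha r_\beta$ acts on $\Pi_\alpha$ with determinant $1$, so $t\eta+t^{-1}\eta$ is a multiple of $\eta$. Both terms are nonnegative at $x$, hence both vanish there. Thus $t\eta$ is a multiple of $\eta$, and the factor is positive. As $\R\eta$ is rational and $t$ preserves the root lattice, $t\eta=\eta$. This means that $\eta(\alpha^\vee)\alpha=\eta(\beta^\vee)\beta$. We have proved that
\[\alpha(v)\alpha(x)\neq0\quad\Longrightarrow\quad\eta(\alpha^\vee)=0.\]
Fix $i$. By Lemma~\ref{lemGeneric}, we can choose $\alpha$ such that $\alpha(\alpha_i^\vee)\neq0$ and such that neither $\alpha$ nor $r_i\alpha$ vanishes at $v$ or at $x$. Then $\eta$ vanishes on $\alpha^\vee$ and on $r_i\alpha^\vee=\alpha^\vee-\alpha_i(\alpha^\vee)\alpha_i^\vee$, hence on $\alpha_i^\vee$. This holds for all $i$, which is impossible.

Suppose now that $\mu=\det g\neq-1$. Replacing $g$ by $g^{-1}$, we may assume $|\mu|\geq1$. Choose a root $\alpha\notin\R\eta$ with $\alpha(v)\neq0$. Since
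\[\alpha\circ g^k=\alpha+\alpha(v)(1+\mu+\dots+\mu^{k-1})\eta,\]
the hyperplane $H$ is a non-isolated point of $\overline\HC$, which we have just excluded. So $\det g=-1$. Finally, if $H\in\overline\HC$, then $H=\ker\alpha$ for a root $\alpha$. The map $gr_\alpha$ fixes $H$ and has determinant $1$, so it is the identity.
\end{proof}

Let $\A'$ be a second standard apartment of dimension $n$. Let $\LC$ be the set of linear isomorphisms $\A\to\A'$ which send $\HC$ onto $\HC'$, or equivalently $\overline\HC$ onto $\overline{\HC'}$.

\begin{cor}\label{corL}
If $g\in\LC$, then $gWg^{-1}=W'$. For each $R$, the elements $g\in\LC$ such that $\|g\|,\|g^{-1}\|\leq R$ are finite in number up to scalars.
\end{cor}

\begin{proof}
By Proposition~\ref{propReflection}, $gr_\alpha g^{-1}$ is the reflection of $W'$ in $g(\ker\alpha)$. This gives the first assertion. The stabilizer of $\overline\HC$ in $\mathrm{PGL}(\A)$ is closed. It is countable, because an element is determined by the images of the lines spanned by the $\alpha_i$ and by one root with no zero coefficient. It is therefore discrete, and the second assertion follows.
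\end{proof}

\section{Action of a quasi-isometry on cycles}\label{secCycles}

Until the end of Section~\ref{secRigidity}, $f:\I\to\I'$ is a quasi-isometry and $f':\I'\to\I$ is a quasi-inverse. This means that both maps are Lipschitz up to an additive constant, and that $f'f$ and $ff'$ are at bounded distance from the identity. We choose positive sector-germs $\s$ and $\s'$. In this section, we show that $f$ sends each section close to boundedly many sections.

\subsection{A cubical chain complex}

Let $V=\rho^{-1}(\Z^n)$. Each point of $\I$ is at distance at most $1$ from $V$. A \textit{$k$-cell} is a pair $(x,J)$, where $x\in V$ and $J=\{j_1<\dots<j_k\}\subset\{1,\dots,n\}$. Its boundary is
\[\partial(x,J)=\sum_{l=1}^k(-1)^{l-1}\big((x+e_{j_l},J\setminus\{j_l\})-(x,J\setminus\{j_l\})\big).\]
A \textit{chain} is a possibly infinite integral combination of cells $(x,J)$, in which each bounded subset of $\I$ contains only finitely many of the points $x$. These points form its \textit{support}. Its \textit{mass} is the sum of the absolute values of its coefficients.

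\begin{lemma}\label{lemFill}
For all $R\in\Z_{\geq1}$, there exists $R_1$ with the following property. Let $z$ be a cycle of mass at most $R$, supported within distance $R$ of some $x\in V$. In degree $0$, assume that its coefficients add up to zero. Then $z$ bounds a chain of mass at most $R_1$, supported within distance $R_1$ of $x$.
\end{lemma}

\begin{proof}
Set $T_i(y,J)=(y+e_i,J)$. Then $T_i-\Id=\partial H_i+H_i\partial$, where $H_i(y,J)=\pm(y,J\cup\{i\})$ if $i\notin J$ and $H_i(y,J)=0$ otherwise. Thus $z$ is homologous to $(T_1\cdots T_n)^Rz$, through a chain whose mass and support are controlled by $R$. By \eqref{eqPush}, this new cycle lies in the cubical complex of the box $x+[0,2R+1]^n$. This complex is acyclic, does not depend on $x$, and has finitely many cycles of mass at most $R$.
\end{proof}

We regard an $n$-chain as a function $z:V\to\Z$. It is a cycle if and only if $T_iz=z$ for all $i$, that is, if and only if
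\begin{equation}\label{eqCycle}
z(y)=\sum_{x+u=y}z(x)\quad\text{for all }y\in V\text{ and }u\in\Z_{\geq0}^n,
\end{equation}
where the sum is over $x$. For a section $\sigma$, the characteristic function $[\sigma]$ of $\sigma(\Z^n)$ is an $n$-cycle. Let $\ZC$ be the group generated by these cycles.

\begin{lemma}\label{lemGrowth}
Let $z$ be an $n$-cycle whose support has at most $NR^n$ points in each ball of radius $R\geq1$. Then $z$ is an integral combination of at most $N$ cycles $[\sigma]$.
\end{lemma}

\begin{proof}
For $a\in\Z^n$, set $S_a=\supp z\cap\rho^{-1}(a)$. By \eqref{eqCycle}, $S_a\subset S_{a-u}+u$ for $u\in\Z_{\geq0}^n$. Take $m$ points of $S_a$. For each of them and each $u\in\{0,\dots,R\}^n$, choose a preimage in $S_{a-u}$. We obtain $m(R+1)^n$ distinct points in a ball of radius $R+O(1)$. Hence $m\leq N$.

Choose $a$ such that $S_a=\{y_1,\dots,y_m\}$ has maximal cardinality. For $k\geq0$, adding $e$ is then a bijection $S_{a-(k+1)e}\to S_{a-ke}$ which preserves the value of $z$. Let $y_{j,k}\in S_{a-ke}$ correspond to $y_j$. The formula $\sigma_j(a-ke+u)=y_{j,k}+u$, for $u\in C$, defines a section. The cycles $z$ and $\sum z(y_j)[\sigma_j]$ agree over all the $a-ke$, so they are equal by \eqref{eqCycle}.
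\end{proof}

\subsection{Images of sections}

\begin{prop}\label{propCycles}
One has $n=n'$. There are constants $D,N$ and mutually inverse group isomorphisms $f_*:\ZC\to\ZC'$ and $f'_*:\ZC'\to\ZC$ such that:
\begin{enumerate}
\item for nonzero $z\in\ZC$, the Hausdorff distance between $f(\supp z)$ and $\supp f_*z$ is at most $D$,
\item for every section $\sigma$, the cycle $f_*[\sigma]$ is a combination of at most $N$ sections.
\end{enumerate}
The same holds for $f'$.
\end{prop}

\begin{proof}
After bounded perturbations, $f$ sends $V$ to $V'$ and $f'$ sends $V'$ to $V$. Using Lemma~\ref{lemFill} degree by degree, we extend $f$ to a chain map $f_*$. It sends each cell $(x,J)$ to a chain of uniformly bounded mass, supported uniformly close to $f(x)$. As preimages of bounded sets under $f$ are bounded, $f_*$ is defined on all chains. We define $f'_*$ similarly. The same induction gives a homotopy $H$, with the same kind of bounds, such that $f'_*f_*-\Id=\partial H+H\partial$.

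There are no cells of degree $n+1$ in $\I$. Hence $f'_*f_*z=z$ for every $n$-cycle $z$. In particular $f_*[\sigma]\neq0$, so $n\leq n'$. By symmetry $n=n'$, and $f_*$ and $f'_*$ are mutually inverse on $n$-cycles.

The support of $f_*z$ lies in a uniform neighborhood of $f(\supp z)$, and that of $z=f'_*f_*z$ lies in a uniform neighborhood of $f'(\supp f_*z)$. This gives (1). The mass of $f_*[\sigma]$ in a ball of radius $R\geq1$ is $O(R^n)$, uniformly in $\sigma$ and in the ball. Lemma~\ref{lemGrowth} then gives (2) and shows that $f_*\ZC\subset\ZC'$.
\end{proof}

\section{Study on the apartments}\label{secCone}

We now prove that, for a suitable choice of $\s'$, the map $f$ sends each section close to a single section, in a coarsely affine way. This is Proposition~\ref{propCoarse}.

\subsection{Differentiation in the asymptotic cone}

Fix a nonprincipal ultrafilter $\omega$. Let $X$ be the ultralimit of the spaces $(\I,d/k)$, with a fixed base point $o$, and define $X'$ in the same way. Then $f$ induces a bi-Lipschitz bijection $F:X\to X'$ which preserves the base points, and $\rho$ induces a map $\rho:X\to\A$.

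A sequence of sections $(\sigma_k)$ with $\lim_\omega d(o,\sigma_k(0))/k<\infty$ defines a map $\bar\sigma:\A\to X$, $a\mapsto(\sigma_k(ka))_k$. We call such a map, or its image, a \textit{flat}. It is bi-Lipschitz, its image is closed and $\rho\bar\sigma=\Id$. By Proposition~\ref{propCycles}, $F$ sends each flat into a union of at most $N$ flats. By Lemma~\ref{lemK}, two flats agree exactly on the set
\[K(\bar\sigma,\bar\tau)=\{a : \lim\nolimits_\omega\dist(ka,K(\sigma_k,\tau_k))/k=0\}.\]

\begin{lemma}\label{lemFlats}
\begin{enumerate}
\item Each boundary point of $K(\bar\sigma,\bar\tau)$ lies on a supporting hyperplane whose direction is in $\overline\HC$.
\item Let $y$ be a point of a finite union of flats $\bar\sigma_j$. If $\rho(y)$ lies in no $\partial K(\bar\sigma_j,\bar\sigma_l)$, then near $y$ this union coincides with one flat.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $K=K(\bar\sigma,\bar\tau)$, $b\in\partial K$ and $\epsilon>0$. As $K+C\subset K$, one has $b-\epsilon e\notin K$. By Lemma~\ref{lemK}, for $\omega$-almost all $k$ there is $\beta_k\in\Phi^+$ such that $\beta_k>k\beta_k(b-\epsilon e)$ on $K(\sigma_k,\tau_k)$. Then $\eta=\lim_\omega\beta_k/\beta_k(e)$ satisfies $\eta\geq\eta(b)-\epsilon$ on $K$. We let $\epsilon$ tend to $0$ and use compactness.

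(2) The flats which miss $y$ miss a neighborhood of $y$, and the others agree near $\rho(y)$.
\end{proof}

If $\sigma$ is a single section, $\bar\sigma$ denotes the flat of the constant sequence. For two such flats, $K(\bar\sigma,\bar\tau)=K(\sigma,\tau)^\infty$, and this cone contains $C$. For sections $\sigma$ of $\I$ and $\sigma'$ of $\I'$, we set
\[h_\sigma=\rho'F\bar\sigma:\A\to\A',\qquad h_{\sigma'}=\rho F^{-1}\bar\sigma':\A'\to\A.\]
These maps are uniformly Lipschitz. What we prove for the first family also holds for the second.

Fix $\sigma$ and write $h=h_\sigma$. Let $\sigma'_j$ be the sections which occur in $f_*[\sigma]$. Then $\A$ is the union of the closed sets $A_j=\{a : F\bar\sigma(a)=\bar\sigma'_j(h(a))\}$, and
\begin{equation}\label{eqInverse}
h_{\sigma'_j}\circ h=\Id\quad\text{on }A_j.
\end{equation}
So $h$ is bi-Lipschitz on each $A_j$, and its fibers have at most $N$ points. By Rademacher's theorem and the chain rule at density points, $Dh_{\sigma'_j}(h(a))$ is the inverse of $Dh(a)$ for almost all $a\in A_j$. In particular $Dh$ is invertible almost everywhere, with uniformly bounded inverse.

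\begin{lemma}\label{lemDerivative}
Let $\alpha\in\Phi^+$, $t\in\R$ and $M=\{\alpha=t\}$. There are finitely many sets $K_l\subset\A'$ with the following property. For almost all $a\in M$, if $Dh(a)$ exists and is invertible, then $h(a)+Dh(a)(\ker\alpha)$ is a supporting hyperplane of some $K_l$, and its direction is in $\overline{\HC'}$. Moreover $Dh(a)\in\LC$ for almost all $a\in\A$.
\end{lemma}

\begin{proof}
Let $\sigma_k$ be a true section which agrees with $\sigma$ on $-k^2e+C$. Choose $\tau_k$ such that $K(\sigma_k,\tau_k)=\{\alpha\geq\lfloor kt\rfloor\}$. The resulting flat satisfies $K(\bar\sigma,\bar\tau)=\{\alpha\geq t\}$. Let $Y=\bar\sigma(\A)\cup\bar\tau(\A)$. Cover $F(Y)$ by finitely many flats, and let the $K_l$ be the sets on which two of them agree.

Let $a\in M$. The point $\bar\sigma(a)$ is a limit of points of $Y\setminus\bar\sigma(\A)$. By invariance of domain, no neighborhood of it in $Y$ embeds in $\R^n$. Lemma~\ref{lemFlats}~(2) thus gives $h(M)\subset\bigcup\partial K_l$.

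Almost every $a\in M$ is a density point in $M$ of some $M\cap h^{-1}(\partial K_l)$. Let $\eta$ be a linear form defining a supporting hyperplane of $K_l$ at $h(a)$, as in Lemma~\ref{lemFlats}~(1). The restriction of $\eta h$ to $M\cap h^{-1}(\partial K_l)$ has an extremum at $a$. Hence $\eta\circ Dh(a)$ vanishes on $\ker\alpha$, which proves the first assertion.

By Fubini's theorem, $Dh(a)$ sends $\HC$, and thus $\overline\HC$, into $\overline{\HC'}$ for almost all $a\in\A$. The same result for the $h_{\sigma'_j}$ gives the reverse inclusion.
\end{proof}

\subsection{Piecewise linearity}

By Corollary~\ref{corL}, there is a finite set $\LC_0\subset\LC$ of pairwise non-proportional maps such that $Dh\in\R^*\LC_0$ almost everywhere. We call a positive root $\alpha$ \textit{generic} if, for all $g_1\neq g_2$ in $\LC_0$, the hyperplane $\ker\alpha$ is not stable under $g_1^{-1}g_2$ and contains none of the nonzero eigenspaces of this map. This excludes finitely many proper subspaces of $\A^*$. By Lemma~\ref{lemGeneric}, there are at least two generic roots.

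\begin{lemma}\label{lemSlice}
Let $\alpha$ be generic. For almost all $t$, the hyperplane $M=\{\alpha=t\}$ is the union of the closures of finitely many disjoint open convex polyhedra $P$ of $M$ such that:
\begin{enumerate}
\item $h$ is affine on $P$, and $Dh$ is almost everywhere on $P$ equal to some $g_P\in\LC$,
\item if $\overline P\cap\overline Q$ has dimension $n-2$, then $g_P=g_Q$ or $\det(g_P^{-1}g_Q)=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $t$ such that $Dh\in\R^*\LC_0$ almost everywhere on $M$. A set has at most two supporting hyperplanes in a given direction. By Lemma~\ref{lemDerivative} and continuity, $h(M)$ is thus contained in finitely many distinct affine hyperplanes $H_l$. Let $M^\circ$ be the set of points of $M$ whose image lies in only one of them. It is open in $M$. It is dense, because $h$ is bi-Lipschitz on each $A_j$ and so $M\setminus M^\circ$ has Hausdorff dimension at most $n-2$.

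Let $P$ be a component of $M^\circ$. It is mapped into one $H_l$. As $\alpha$ is generic, only one $g\in\LC_0$ sends $\ker\alpha$ to the direction of $H_l$. Hence $Dh=\mu g$ almost everywhere on $P$, for a scalar function $\mu$. In affine coordinates on $M$, the $k$-th component of $g^{-1}h$ then depends locally only on the $k$-th coordinate, and has derivative $\mu$. Since $\dim M\geq2$, the function $\mu$ is almost everywhere constant. This gives (1).

Let $\ell:M\to H_l$ be the affine bijection which extends $h|_P$. Let $\Omega$ be the component of $H_l\setminus\bigcup_{k\neq l}H_k$ containing $h(P)$. Then $P$ is open and closed in $\ell^{-1}(\Omega)$, so it equals this convex polyhedron. There are finitely many sets $\Omega$ and the fibers of $h$ are finite, so there are finitely many $P$.

Suppose that $\overline P\cap\overline Q$ has dimension $n-2$ and that $g_P\neq g_Q$. The map $g_P^{-1}g_Q$ fixes a subspace of $\ker\alpha$ of dimension $n-2>0$, so it is not a scalar. By genericity, its fixed space is not contained in $\ker\alpha$. This space is therefore a hyperplane, and Proposition~\ref{propReflection} gives (2).
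\end{proof}

\begin{lemma}\label{lemPL}
There is $\gamma\in\LC$ with the following property. For every section $\sigma$, the space $\A$ is a finite union of $n$-dimensional polyhedral cones, on each of which $h_\sigma$ agrees with an element of $\gamma W$. Moreover $h_\sigma$ is linear on each chamber and equals $\gamma$ on $C$. The maps $h_{\sigma'}$ are also piecewise linear and linear on each chamber, with linear parts in $W\gamma^{-1}=\gamma^{-1}W'$.
\end{lemma}

\begin{proof}
Let $\Sigma=\bigcup\partial K(\bar\sigma'_j,\bar\sigma'_l)$. This is a closed cone of measure zero, so $U=h^{-1}(\A'\setminus\Sigma)$ is open and dense. By Lemma~\ref{lemFlats}~(2), each point of $U$ lies in an open ball $B$ on which $h$ is injective. Where $Dh$ exists and is invertible, the sign of $\det Dh$ is the local degree of $h$, so it is constant on $B$.

Let $\alpha$ and $M$ be as in Lemma~\ref{lemSlice}. Following a general segment of $M\cap B$, we see that all the polyhedra $P$ which meet $B$ have the same $g_P$. Thus on $B$, the map $Dh$ is almost everywhere a function of $\alpha$ alone. The same holds for a second generic root. Hence $h$ is locally affine on $U$.

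As in the previous proof, the affine extension $\ell$ of $h$ on a component of $U$ maps this component onto a whole component of $\A'\setminus\Sigma$, which is a cone. By continuity $h(\ell^{-1}(0))=0$. All the $\bar\sigma'_j(0)$ equal the base point $F\bar\sigma(0)$, so $\ell^{-1}(0)=0$. It follows that $h$ is positively homogeneous. Applying Lemma~\ref{lemSlice} with one $t>0$ and one $t<0$, we decompose $\A$ into finitely many polyhedral cones, on each of which $h$ agrees with an element of $\LC$.

Suppose that two of these cones meet in a set $S$ of dimension $n-1$, and have linear parts $g_1\neq g_2$. Then $h(S)\subset\Sigma$, so some $\partial K(\bar\sigma'_j,\bar\sigma'_l)$ contains a nonempty open subset of the hyperplane spanned by $h(S)$. By Lemma~\ref{lemFlats}~(1), this hyperplane is in $\overline{\HC'}$. Hence $S$ spans an element of $\overline\HC$. By Proposition~\ref{propReflection}, $S$ lies in a wall $\ker\beta$ and $g_2=g_1r_\beta$.

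Therefore $h$ is linear on each chamber, and its linear parts lie in $\gamma W$, where $\gamma$ is its linear part on $C$. The map $\gamma$ does not depend on $\sigma$, since all the $\bar\sigma$ agree on $C$. The last assertion follows by symmetry from \eqref{eqInverse} and Corollary~\ref{corL}.
\end{proof}

\subsection{Absence of folds}

Let $z\in\ZC$ and write $f_*z=\sum m_j[\tau'_j]$, with distinct sections and nonzero coefficients. Far enough along a ray in the interior of $-C'$, the $\tau'_j$ are pairwise distinct, by Lemma~\ref{lemK}~(3). Proposition~\ref{propCycles} thus shows that
\begin{equation}\label{eqSupport}
F^{-1}\bar\tau'_j(-C')\text{ is contained in the ultralimit of }\supp z.
\end{equation}

\begin{lemma}\label{lemPositive}
The cone $\gamma(C)$ is a positive chamber of $\A'$.
\end{lemma}

\begin{proof}
Let $\alpha\in\Phi^+$ and choose sections with $K(\sigma,\tau)=\{\alpha\geq0\}$. The cycle $z=[\sigma]-[\tau]$ is nonzero, and $\alpha\rho<0$ on its support. If $\tau'$ occurs in $f_*z$, then $\alpha h_{\tau'}\leq0$ on $-C'$, by \eqref{eqSupport}. On this chamber, $h_{\tau'}=\gamma^{-1}w'$ for some $w'\in W'$. The Lipschitz constants being uniform, $w'$ lies in a finite set independent of $\alpha$. Thus each $\alpha\circ\gamma^{-1}$ is nonnegative on one of finitely many fixed positive chambers.

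Let $x=\gamma^{-1}(e')$. If $\alpha(x)<0$, the wall $\gamma(\ker\alpha)$ separates $C'$ from one of these chambers. So only finitely many positive roots are negative at $x$. This number drops by one if we apply a reflection $r_i$ such that $\alpha_i(x)<0$. Hence $x\in wC$ for some $w\in W$. As $\gamma$ preserves the walls and $x$ lies on none of them, $\gamma(wC)=C'$. We conclude with the equality $\gamma W\gamma^{-1}=W'$.
\end{proof}

Write $\gamma(C)=w'C'$. Over the interior of this chamber, two of the flats $\bar\sigma'_j$ are either equal or disjoint. By connectedness, $F\bar\sigma(C)=\bar\sigma'_j(w'C')$ for some $j$. By Lemma~\ref{lemCharts}, $\sigma'_jw'$ is a chart. \textbf{We replace $\s'$ by the germ of this chart.} This changes the distances on $\I'$ and $X'$ into equivalent ones, and all the above applies to the new germ. We now have $F\bar\sigma(C)=\bar\sigma'(C')$ for all sections $\sigma$ and $\sigma'$. So the new map $\gamma$ satisfies $\gamma(C)=C'$, and $h_{\sigma'}=\gamma^{-1}$ on $C'$.

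\begin{lemma}\label{lemNoFold}
For every section $\sigma$, one has $h_\sigma=\gamma$, and $f_*[\sigma]$ is a multiple of a single $[\sigma']$.
\end{lemma}

\begin{proof}
Identify $\A'$ with $\A$ by $\gamma$. Let $h$ be any of the maps $h_\sigma$ or $h_{\sigma'}$. Its linear parts lie in $W$. By \eqref{eqXi}, for each $a$ the function $t\mapsto\xi(h(a+te))-\xi(a+te)$ is nondecreasing. It vanishes for large $t$, because $h=\Id$ on $C$. Hence $\xi h\leq\xi$.

For $a\in A_j$, \eqref{eqInverse} now gives $\xi(a)=\xi h_{\sigma'_j}h_\sigma(a)\leq\xi h_\sigma(a)\leq\xi(a)$. So each linear part $w$ of $h_\sigma$ satisfies $\xi\circ w=\xi$, and $w=1$ by \eqref{eqXi}. Finally, the points $\bar\sigma'_j(-e)$ are distinct, and they lie in $F\bar\sigma(\A)$ by \eqref{eqSupport}. As $h_\sigma$ is injective, there is only one $j$.
\end{proof}

\subsection{Uniform estimates}

\begin{prop}\label{propCoarse}
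Let $\s$ be a positive sector-germ of $\I$. There exist a positive sector-germ $\s'$ of $\I'$, a map $\gamma\in\LC$ with $\gamma(C)=C'$, and a bijection $\sigma\mapsto\sigma'$ from the $\s$-sections to the $\s'$-sections, such that:
\begin{enumerate}
\item $K(\sigma',\tau')^\infty=\gamma(K(\sigma,\tau)^\infty)$ for all $\sigma,\tau$,
\item $d(f\sigma(a),\sigma'(\gamma a))$ is bounded independently of $a\in\A$ and of the true section $\sigma$,
\item if $\sigma,\tau$ are true and $K(\sigma,\tau)=\{\alpha\geq m\}$, then $K(\sigma',\tau')=\gamma(\{\alpha\geq\tilde m\})$ for some $\tilde m\in\R$, and $|\tilde m-m|$ is bounded in terms of $\alpha$ only.
\end{enumerate}
\end{prop}

\begin{proof}
We keep the germ $\s'$ chosen above and identify $\A'$ with $\A$ by $\gamma$. Lemma~\ref{lemNoFold}, applied to $f$ and $f'$, gives the bijection. It also gives $F\bar\sigma=\bar\sigma'$, which implies (1). A closed convex set whose recession cone is a half-space is a half-space, so $\tilde m$ exists.

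Let $\sigma$ be true. Set $p=p_\sigma=\rho'f\sigma$ and $p'=\rho f'\sigma'$. In what follows, constants do not depend on $\sigma$. By Proposition~\ref{propCycles}, $f\sigma$ is at bounded distance from $\sigma'p$, and $f'\sigma'$ from $\sigma p'$. So $p$ and $p'$ are quasi-inverse quasi-isometries. By Lemma~\ref{lemK}~(2), $p$ sends $K(\sigma,\tau)$ into a bounded neighborhood of $K(\sigma',\tau')$, and $p'$ does the converse. In the situation of (3), there is thus a constant $\kappa$ depending on $\alpha$ such that
\[\alpha(a)\geq m\Rightarrow\alpha(p(a))\geq\tilde m-\kappa,\qquad\alpha(b)\geq\tilde m\Rightarrow\alpha(p'(b))\geq m-\kappa.\]
Suppose that $m\leq\alpha(a)<m+1$. For a large $t$ depending only on $\alpha$, one has $\alpha(p'p(a-te))<m-\kappa$, and so $\alpha(p(a-te))<\tilde m$. Therefore
\begin{equation}\label{eqWall}
\alpha(p(a))=\tilde m+O_\alpha(1)\quad\text{if }m\leq\alpha(a)<m+1.
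\end{equation}
Every pair $(\alpha,m)\in\Phi^+\times\Z$ occurs. Hence $\alpha(a)=\alpha(b)$ implies $\alpha(p(a))=\alpha(p(b))+O_\alpha(1)$.

Set $p_i(x)=\alpha_i(p(xe_i)-p(0))$, for $x\in\R$. Then $\alpha_i(p(a)-p(0))=p_i(\alpha_i(a))+O(1)$. Choose $j\neq i$ such that $r_j\alpha_i=\alpha_i+\nu\alpha_j$ with $\nu>0$. This root takes the same value at $xe_i+ye_j$ and at $(x+\nu y)e_i$, so
\[p_i(x)+\nu p_j(y)=p_i(x+\nu y)+O(1).\]
Subtracting the case $x=0$, we get $p_i(x+y)=p_i(x)+p_i(y)+O(1)$ for all $x,y\in\R$. By Hyers' argument \cite{Hy}, the limit $\lim_k2^{-k}p_i(2^kx)$ exists, is additive and differs from $p_i$ by $O(1)$. It is locally bounded, hence linear, and its slope is $1$ because $h_\sigma=\Id$.

Thus $p_\sigma(a)=a+p_\sigma(0)+O(1)$. Any two sections agree somewhere, so $p_\sigma(0)$ is bounded independently of $\sigma$. This proves (2), and (3) follows from \eqref{eqWall}.
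\end{proof}

\section{Rigidity of quasi-isometries}\label{secRigidity}

On each apartment, Proposition~\ref{propCoarse} gives an affine map close to $f$, defined up to a translation. We show that exactly one choice of translation respects the walls, and that the resulting maps glue together.

\subsection{Affine models}

Let $c$ be a true chart of $\I$. A \textit{model} of $c$ is a map $\tilde c:\A\to\I'$ at bounded distance from $fc$, of the form $a\mapsto c'(\gamma a+v)$, where $c'$ is a chart, $v\in\A'$, $\gamma\in\LC$ and $\gamma(C)=C'$. Models exist by Proposition~\ref{propCoarse}.

Two models of $c$ differ by a translation of $\A$. Indeed, the two charts $c'$ have the same germ, because their images of $C'$ are at finite Hausdorff distance. They then agree up to translation by Lemma~\ref{lemK}~(3), and applying $\rho'$ shows that the maps $\gamma$ are equal.

If $w\in W\ltimes\Z^n$, then $\tilde cw$ is a model of $cw$ with the same $\gamma$, by Corollary~\ref{corL} and Lemma~\ref{lemCharts}. As any two sector-germs lie in an apartment, $\gamma$ does not depend on $c$. \textbf{We identify $\A'$ with $\A$ by $\gamma$.} Then $W'=W$ and $C'=C$. For the moment, the roots of $\I'$ are only known to be positive multiples of those of $\I$.

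Let $\alpha\in\Phi$ and let $c_1$ be a true chart which agrees with $c$ exactly on $\{\alpha\geq m\}$. There is a unique model $\tilde c_1$ of $c_1$ which agrees with $\tilde c$ exactly on a half-space $\{\alpha\geq\tilde m\}$. To see this, compose with an element of $W$ to make $\alpha$ positive, and use Proposition~\ref{propCoarse}. We call $(c_1,\tilde c_1)$ an \textit{$\alpha$-neighbor} of $(c,\tilde c)$, and $\tilde m-m$ its \textit{defect}. Let $E_\alpha(c,\tilde c)\subset\R$ be the set of defects of all the $\alpha$-neighbors. For $v\in\A$ and for $w\in W\ltimes\Z^n$ with linear part $\vec w$, one has
\begin{equation}\label{eqE}
E_\alpha(cw,\tilde cw)=E_{\vec w\alpha}(c,\tilde c),\qquad E_\alpha(c,\tilde c(\cdot+v))=E_\alpha(c,\tilde c)-\alpha(v).
\end{equation}
These sets are nonempty by (M2), and bounded by Proposition~\ref{propCoarse}~(3).

\begin{lemma}\label{lemTransport}
Let $\alpha\neq\beta$ be roots which are both nonnegative on some positive chamber. If $(c_1,\tilde c_1)$ is an $\alpha$-neighbor of $(c,\tilde c)$, then $E_\beta(c_1,\tilde c_1)=E_\beta(c,\tilde c)$.
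\end{lemma}

\begin{proof}
By \eqref{eqE}, we may assume that $\alpha$ and $\beta$ are positive. All the charts of $\I$ below are then sections of the same $\rho$. Choose $v$ in an open vectorial panel spanning $\ker\beta$. Replacing it by $-v$ if necessary, we have $\alpha(v)>0$. Let $C_+$ and $C_-$ be the two chambers containing $v$, with $\beta\geq0$ on $C_+$. Both lie in $\{\alpha\geq0\}$.

Let $(\tau,\tilde\tau)$ be a $\beta$-neighbor of $(c,\tilde c)$, and let $\q$ be the germ of $\tau(C_-)$. It dominates the sector-panel direction defined by $v$, which is common to $c(\A)$ and $c_1(\A)$. These two apartments contain the same two germs dominating this direction, and $\q$ is not one of them. By (M3), there is a $\beta$-neighbor $(\tau_1,\tilde\tau_1)$ of $(c_1,\tilde c_1)$ such that $\tau_1(\A)$ contains $\q$.

The cones $K(c,c_1)^\infty$ and $K(\tau,\tau_1)^\infty$ contain $C_+\cup C_-$, which is a neighborhood of $v$. So for each $a\in\A$ and for large $t$, one has $c=c_1$ and $\tau=\tau_1$ at the point $a+tv$. The half-spaces $K(c,\tau)$ and $K(c_1,\tau_1)$ are invariant under $\R v$, hence they are equal. By Proposition~\ref{propCoarse}~(1), the same argument applies to the four models. The two defects are therefore equal. This gives one inclusion, and the other follows by symmetry.
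\end{proof}

For $m\in\R$, let $r_{\alpha,m}$ be the reflection $a\mapsto a-(\alpha(a)-m)\alpha^\vee$.

\begin{lemma}\label{lemTripod}
Let $(c_1,\tilde c_1)$ be an $\alpha$-neighbor of $(c,\tilde c)$, with half-spaces $\{\alpha\geq m\}$ and $\{\alpha\geq\tilde m\}$. It has a $(-\alpha)$-neighbor $(c_2,\tilde c_2)$ of which $(cr_{\alpha,m},\tilde cr_{\alpha,\tilde m})$ is an $\alpha$-neighbor. Moreover $E_{-\alpha}(c,\tilde c)=-E_\alpha(c,\tilde c)$.
\end{lemma}

\begin{proof}
We may assume that $\alpha=\alpha_i$. Going around the tripod which contains $c(\A)$ and $c_1(\A)$, we obtain successive neighbors $(c_1,\tilde c_1)$, $(c_2,\tilde c_2)$ and $(c_3,\tilde c_3)$. By (M2), $c_3=cr_{\alpha,m}$. Hence $\tilde c_3$ is $\tilde cr_i$ composed with a translation.

Let $\q_0,\q_1,\q_2$ be the germs of $c$, $cr_i$ and $c_1r_i$. Each apartment of the tripod contains two of them. The images of the models are three complete apartments, each containing two of the corresponding germs $\q_0',\q_1',\q_2'$. For each $j$, apply Lemma~\ref{lemCharts}~(2) to the two complete apartments containing $\q'_j$. In either of them, the wall along which they separate is the set of points projecting to the center of $\q'_0,\q'_1,\q'_2$. So the three walls coincide.

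It follows that $\tilde c,\tilde c_1,\tilde c_2,\tilde c_3$ all agree on $\{\alpha=\tilde m\}$, and $\tilde c_3=\tilde cr_{\alpha,\tilde m}$. It also follows that the $(-\alpha)$-neighbor of $(c,\tilde c)$ with image $c_2(\A)$ has defect $m-\tilde m$. Exchanging $\alpha$ and $-\alpha$ completes the proof.
\end{proof}

\begin{prop}\label{propExact}
Each true chart $c$ has a unique model $\tilde c$ such that $E_\alpha(c,\tilde c)=\{0\}$ for all $\alpha\in\Phi$. The map $\phi_A=\tilde cc^{-1}$ depends only on the apartment $A=c(\A)$. If $A$ and $B$ are adjacent, then $\phi_A=\phi_B$ on $A\cap B$.
\end{prop}

\begin{proof}
Start with any model and write $E_\beta=E_\beta(c,\tilde c)$. Let $\alpha=\alpha_i$, $\beta\in\Phi^+\setminus\{\alpha\}$ and $\epsilon=\tilde m-m\in E_\alpha$. The roots $\alpha,\beta$ are nonnegative on $C$, and $-\alpha,\beta$ are nonnegative on $r_iC$. So Lemma~\ref{lemTransport} applies to the three steps of Lemma~\ref{lemTripod}, and $E_\beta=E_\beta(cr_{\alpha,m},\tilde cr_{\alpha,\tilde m})$. As $r_{\alpha,\tilde m}(a)=r_{\alpha,m}(a)+\epsilon\alpha^\vee$, \eqref{eqE} turns this into
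\begin{equation}\label{eqKey}
E_{r_i\beta}=E_\beta-\epsilon\,\beta(\alpha_i^\vee)\quad\text{for every }\epsilon\in E_{\alpha_i}.
\end{equation}
Take for $\beta$ a simple root such that $\beta(\alpha_i^\vee)<0$, and compare the suprema of the two sides. They are finite, so $E_{\alpha_i}$ has only one element.

By \eqref{eqE}, a unique translate of $\tilde c$ satisfies $E_{\alpha_i}=\{0\}$ for all $i$. For this model, \eqref{eqKey} and an induction on the height give $E_\beta=\{0\}$ for $\beta\in\Phi^+$. Lemma~\ref{lemTripod} gives the same for negative roots. By \eqref{eqE} and uniqueness, $\phi_A$ does not depend on $c$.

If $B$ is adjacent to $A$, choose $c$ so that $B=c_1(\A)$ for an $\alpha$-neighbor $(c_1,\tilde c_1)$ with $\alpha\in\Phi^+$. By Lemma~\ref{lemTransport}, $E_\beta(c_1,\tilde c_1)=\{0\}$ for $\beta\in\Phi^+\setminus\{\alpha\}$. These roots span $\A^*$, so $\tilde c_1=\phi_Bc_1$ by \eqref{eqE}. The defect being zero, $\phi_A=\phi_B$ on $A\cap B$.
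\end{proof}

\subsection{Gluing}

\begin{lemma}\label{lemGlue}
For all apartments $A$ and $B$, one has $\phi_A=\phi_B$ on $A\cap B$.
\end{lemma}

\begin{proof}
Let $c$ be a chart of $A$, $\tilde c=\phi_Ac$, $x=c(a)\in A\cap B$ and $y=\phi_B(x)$. Let $\s_\pm$ be the germ of $c(\pm C)$. By Lemma~\ref{lemChain} and Proposition~\ref{propExact}, there are apartments $B_\pm$ containing $x$ and $\s_\pm$ such that $\phi_{B_\pm}(x)=y$. By the same two results, $\phi_{B_\pm}$ agrees with $\phi_A$ on a sector with germ $\s_\pm$. Let $c_\pm$ be the chart of $B_\pm$ which agrees with $c$ over $A\cap B_\pm$. The models $\tilde c_\pm=\phi_{B_\pm}c_\pm$ satisfy $\tilde c_\pm(a)=y$, and they agree with $\tilde c$ on a translate of $\pm C$.

Let $\s'$ be the germ of $\tilde c(C)$. We compose the corresponding map $\rho'$ with a translation, so that $\rho'\tilde c=\Id$. Then $\rho'\tilde c_+=\Id$, and so $\rho'(y)=a$.

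Choose $t$ so large that $\tilde c_-(a-te)=\tilde c(a-te)$. The path $r\mapsto\tilde c_-(a-te+re)$, for $r\in[0,t]$, is a segment of an apartment. By (M4), its image under $\rho'$ is piecewise linear, with velocities in $We$. This image goes from $a-te$ to $a$. By \eqref{eqXi}, all its velocities equal $e$. Each piece of the path is therefore a translation in the direction $e$, in an apartment containing $\s'$. Hence $y=\tilde c(a-te)+te=\tilde c(a)=\phi_A(x)$.
\end{proof}

\begin{prop}\label{propIso}
The map $\phi:\I\to\I'$ whose restrictions are the $\phi_A$ is an isomorphism at bounded distance from $f$.
\end{prop}

\begin{proof}
Fix $\s$ and use the notation of Proposition~\ref{propCoarse}. For every true section, $\phi\sigma=\sigma'(\cdot+v)$. The vector $v$ does not depend on $\sigma$, as any two sections agree somewhere. The true sections cover $\I$. Thus $\phi$ is at bounded distance from $f$, and
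\begin{equation}\label{eqCommute}
\rho'\phi=\rho+v,\qquad\phi(x+u)=\phi(x)+u\quad\text{for }x\in\I,\ u\in C.
\end{equation}
Let $\phi'$ be obtained from $f'$ in the same way. It satisfies the analogue of \eqref{eqCommute} for the same pair of germs, with a vector $v'$. Set $v_0=v+v'$. For a section $\sigma$, the map $\phi'\phi\sigma(\cdot-v_0)$ is a section at bounded distance from $\sigma$, so it equals $\sigma$. Hence each $K(\sigma,\tau)$ is stable under adding $v_0$. This shows that $v_0\in C$ and that $\phi'\phi(x)=x+v_0$.

The map $\phi$ sends each bounded subset of an apartment injectively into an apartment. So $\phi'\phi$ is injective on each apartment. Suppose that $\alpha_i(v_0)>0$, and choose true sections with $K(\sigma,\tau)=\{\alpha_i\geq0\}$. The points $\sigma(-v_0)$ and $\tau(-v_0)$ are distinct and have the same image. By (M2) they lie in a common apartment, which is a contradiction. Thus $\phi'\phi=\Id$, and by symmetry $\phi$ is bijective.

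By \eqref{eqCommute}, $\sigma\mapsto\phi\sigma(\cdot-v)$ is now a bijection between sections, and it translates the sets $K(\sigma,\tau)$ by $v$. Hence the translation by $v$ sends the set of walls of $\A$ onto that of $\A'$. After reindexing, this gives $\alpha'_i=\alpha_i$ and $v\in\Z^n$. As $r'_i=r_i$, the coroots and the matrices agree as well. Since $\s$ was arbitrary, and the same holds for $\phi'$, the map $\phi$ induces a bijection between charts.
\end{proof}

\subsection{Uniqueness and bi-Lipschitz maps}

\begin{prop}\label{propHomeo}
A homeomorphism $\theta$ of $(\I,d)$ at bounded distance from the identity is the identity.
\end{prop}

\begin{proof}
Let $R$ bound the displacement of $\theta$. Let $\sigma$ be a true section and $A=\sigma(\A)$. Suppose that some $x\in A$ is not in the closed set $\theta(A)$. Choose an open ball $U$ around $x$ which misses $\theta(A)$. Define a continuous map $\chi:A\cup(\I\setminus U)\to S^n=\R^n\cup\{\infty\}$ by sending a small open cube of $A$ around $x$ homeomorphically onto $\R^n$, and everything else to $\infty$.

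The space $\I$ is a countable union of apartments containing $\s$ \cite[Lemma 16 and the following paragraph]{H}. It is thus separable and has topological dimension at most $n$, by the sum theorem. Consequently, every map from a closed subset of $\I$ to $S^n$ extends to $\I$ \cite[Theorems III.2 and VI.4]{HW}. We extend $\chi$.

By \eqref{eqPush}, the homotopy $(a,t)\mapsto\theta\sigma(a)+tRe$ joins $\theta\sigma$ to a map with values in $A$. A linear homotopy in $A$ then joins this map to $\sigma$. Both homotopies stay at bounded distance from $\sigma$, so their compositions with $\chi$ equal $\infty$ outside a compact set. Hence $\chi\theta\sigma$ and $\chi\sigma$ are homotopic as maps $S^n\to S^n$. The first is constant and the second has degree $\pm1$, which is absurd.

So $A\subset\theta(A)$, and using $\theta^{-1}$ we get $\theta(A)=A$. This holds for all true sections. Thus $\theta$ stabilizes $\sigma(\{\alpha\geq m\})$ for all $\alpha\in\Phi^+$ and $m\in\Z$. If $\theta\sigma(a)=\sigma(b)$, then $|\alpha(b-a)|<1$ for all roots $\alpha$. All the limit roots then vanish on $b-a$, and $b=a$ by Lemma~\ref{lemGeneric}.
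\end{proof}

\begin{theorem}\label{thmMain}
Let $\I$ and $\I'$ be masures as in Subsection~\ref{subFacts}, complete at infinity, whose Kac-Moody matrices are indecomposable, of indefinite type and of size at least three. Equip them with distances of positive type. Then every quasi-isometry $\I\to\I'$ is at bounded distance from a unique isomorphism.
\end{theorem}

\begin{proof}
Existence is Proposition~\ref{propIso}. Isomorphisms are bi-Lipschitz, so uniqueness follows from Proposition~\ref{propHomeo}.
\end{proof}

\begin{cor}\label{corBilip}
A quasi-isometry $\I\to\I'$ which is a homeomorphism is an isomorphism. In particular, the automorphisms of $\I$ are exactly its bi-Lipschitz bijections, and they form a group isomorphic to the group of quasi-isometries of $\I$ modulo bounded distance.
\end{cor}

\begin{proof}
If $\phi$ is the isomorphism at bounded distance from $f$, apply Proposition~\ref{propHomeo} to $\phi^{-1}f$.
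\end{proof}

\section{Case of a Kac-Moody group over a local field}\label{secLocal}

An isomorphism is only required to send apartments to complete apartments. Over a local field, we show that it can be corrected into a strict isomorphism, and we then recover the field. We call two sections $\sigma,\tau$ \textit{adjacent} if $K(\sigma,\tau)$ is a half-apartment.

\begin{lemma}\label{lemClass}
The true $\s$-sections form one class for the equivalence relation generated by adjacency. An isomorphism which sends one apartment onto an apartment is strict.
\end{lemma}

\begin{proof}
Let $\tau$ be adjacent to a true section $\sigma$. We show that $\tau$ is true. By Lemma~\ref{lemCharts}, we may compose both with an element of $W$ and assume that $K(\sigma,\tau)=\{\alpha_i\geq m\}$. Apply (M3) to $\sigma(\A)$ and to the germ of $\tau r_i$. We get a true section $\tau_1$ such that $K(\tau,\tau_1)^\infty$ contains $\{\alpha_i\geq0\}$ and $r_iC$. This cone is then $\A$, so $\tau=\tau_1$. Both assertions now follow from Lemma~\ref{lemChain}, which also shows that any two apartments are joined by a chain.
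\end{proof}

For each Kac-Moody matrix $\mathsf M$, considered up to reindexing, fix a root generating system with free families of simple roots and coroots. For a nonarchimedean local field $\FC$, let $\I(\mathsf M,\FC)$ be the masure of the corresponding split Kac-Moody group $G$, with its Euclidean factor removed. Let $+\infty$ be the germ of $C$ in the standard apartment, and let $U^+$ be generated by the positive root groups $x_\alpha(\FC)$. We use the following facts.
\begin{itemize}
\item The group $U^+$ preserves $\rho$, commutes with the translations in the direction $+\infty$, and is transitive on the true $+\infty$-sections. The apartments containing $\{\alpha\geq m\}\subset\A$ are the $x_\alpha(r).\A$ with $\mathrm{val}(r)\geq-m$, and $x_\alpha(r).\A\cap\A=\{\alpha\geq-\mathrm{val}(r)\}$. See \cite[4.2]{GR} and \cite[Section 5]{R16}.
\item For each point $x$, there is $k$ such that every element of $U^+$ fixing $-ke+C$ pointwise fixes $x$. This follows from \cite[Theorem 1.1 (3)]{H23}, by which the fixator of $x$ contains the fixator in $U^+$ of some segment of $\A$.
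\end{itemize}

\begin{theorem}\label{thmLocal}
Let $\mathsf M,\mathsf M'$ be indecomposable, of indefinite type and of size at least three. Let $\FC,\FC'$ be nonarchimedean local fields. Set $\I=\I(\mathsf M,\FC)$ and $\I'=\I(\mathsf M',\FC')$.
\begin{enumerate}
\item Every quasi-isometry $\I\to\I'$ is at bounded distance from a map $g\psi$, where $\psi$ is a strict isomorphism and $g$ is an automorphism of $\I'$ which agrees on each finite set with an element of $G'$.
\item The masures $\I$ and $\I'$ are quasi-isometric if and only if $\mathsf M=\mathsf M'$ up to reindexing and $\FC\simeq\FC'$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Theorem~\ref{thmMain}, we may start with an isomorphism $\phi$. After reindexing and composing with an element of $G'$, it sends $+\infty$ to $+\infty$. It then induces a bijection $\sigma\mapsto\phi\sigma(\cdot-v)$ between sections, for some $v\in\Z^n$. Let $\mathcal S$ be the image of the set of true sections, and let $\sigma_1\in\mathcal S$ be the image of the standard one. By Lemma~\ref{lemClass}, $\mathcal S$ is the class of $\sigma_1$ for adjacency. The images of its elements cover $\I'$.

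Choose $u_k\in U'^+$ such that $u_k.a=\sigma_1(a)$ for $a\in-ke+C$. If $l\geq k$, then $u_k^{-1}u_l$ fixes $-ke+C$. So for each $x\in\I'$, the sequence $(u_k.x)$ is eventually equal to a point $g(x)$. The map $g$ preserves the distance and $\rho'$, and it commutes with translations. It therefore acts on sections and preserves the sets $K(\cdot,\cdot)$. It sends the standard section to $\sigma_1$, hence all the true sections of $\I'$ into $\mathcal S$. Let us show that it reaches all of $\mathcal S$.

For a section $\sigma$ and $D=\{\alpha\geq m\}$ with $\alpha\in\Phi^+$, let $B(\sigma,D)$ be the set of sections which agree with $\sigma$ on $D$. If two of them agree exactly on $\{\alpha\geq l\}$, we declare their distance to be $2^{l-m}$. If $\sigma$ is a true section of $\I$, Lemma~\ref{lemClass} shows that $B(\sigma,D)$ is isometric to the ring of integers $\mathcal O$ of $\FC$, with the distance $2^{-\mathrm{val}(r-r')}$. Through $\phi$, the same holds for $\sigma\in\mathcal S$.

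For a true section $\sigma'$ of $\I'$, the map $g:B(\sigma',D)\to B(g\sigma',D)$ is thus an isometric embedding of $\mathcal O'$ into $\mathcal O$. Exchanging the masures, we also get an isometric embedding of $\mathcal O$ into $\mathcal O'$. An isometric embedding of a compact metric space into itself is onto, so both embeddings are onto. Hence the image under $g$ of the set of true sections is stable under adjacency, and it equals $\mathcal S$.

Thus $g$ is a bijective isometry. It is an automorphism by Corollary~\ref{corBilip}. The isomorphism $\psi=g^{-1}\phi$ sends the standard apartment onto the standard apartment, so it is strict by Lemma~\ref{lemClass}.

(2) The condition is sufficient, since an isomorphism of local fields preserves the valuations. Conversely, suppose that $\I$ and $\I'$ are quasi-isometric. By (1), there is a strict isomorphism $\psi$, and in particular the matrices agree. The map $\psi$ induces an isomorphism between the twin buildings at infinity \cite[Section 3]{R11}, which are the twin buildings of $G$ and $G'$. As the diagram has no isolated node, the image of $x_\alpha(\FC)$ in the automorphism group of the twin building is determined by the building alone. It consists of the automorphisms which fix the corresponding twin root and all the chambers of its interior panels \cite[Section 8.3]{AB}. So $\psi$ conjugates the root groups of $G$ to those of $G'$.

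The groups $x_{\pm\alpha_1}(\FC)$ generate $\mathrm{PSL}_2(\FC)$ on the fundamental panel of type $1$. Therefore $\mathrm{PSL}_2(\FC)\simeq\mathrm{PSL}_2(\FC')$. For infinite fields, this implies $\FC\simeq\FC'$, see for instance \cite{BT}.
\end{proof}

\end{document}
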